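\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Gal}{\mathrm{Gal}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A sharp bound for simultaneous torsion]{A sharp bound for simultaneous torsion in a Weierstrass family of elliptic curves}
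\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For nonzero $\al\in\bC$, let $T(\al)$ be the set of $\la\neq0$ for which the points with $x$-coordinate $\al$ are torsion on $E_\la:y^2=x^3+\la$. Mavraki determined $T(\al)\cap T(\beta)$ when $\al/\beta$ is rational. We treat arbitrary $\al,\beta$ with $\al^3\neq\beta^3$. We prove that $T(\al)\cap T(\beta)$ lies in $\bQ(\al^3,\beta^3)$ and has at most two elements, and that it has two elements for exactly $108$ explicit values of $\al/\beta$. We also find all the ratios in the maximal abelian extension of $\bQ$ for which the intersection is nonempty; there are $264$. Finally, we show that the number of ratios of degree at most $d$ for which it is nonempty is asymptotic to an explicit constant times $d^3$. This answers two questions of Mavraki.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Masser and Zannier \cite{MZ} says that the points with $x$-coordinates $2$ and $3$ on the Legendre curve $y^2=x(x-1)(x-\la)$ are both torsion for only finitely many $\la$. Stoll \cite{Stoll} showed by a $2$-adic argument that there is no such $\la$ at all. Mavraki \cite{Mav} then took up the same problem for the Weierstrass family $E_\la:y^2=x^3+\la$. For $\al\in\bC^\times$, put
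\[
T(\al)=\{\la\in\bC^\times~:~(\al,\sqrt{\al^3+\la})\in (E_\la)_{\rm tors}\}.
\]
Her main result \cite[Theorem 1.1]{Mav} concerns distinct $\al,\beta$ with $\al/\beta\in\bQ$: the set $T(\al)\cap T(\beta)$ has one element if $\al/\beta\in\{-2,-\frac12\}$, and is empty otherwise. She also proved emptiness for certain other ratios that are not $2$-adic units. At the end of \cite[Section 3]{Mav} she asked two questions. Can $T(\al)\cap T(\beta)$ be finite with at least two elements? For how many ratios $\al/\beta$ of degree at most $d$ is it nonempty?

If $\al^3=\beta^3$, then $T(\al)=T(\beta)$ is infinite. Our main theorem covers every other pair. Let $\omega$ be a primitive cube root of unity, and for $\xi\in\{\omega,\omega^2\}$ put
\[
\Phi_\xi(t)=t^6-9\xi t^5-(6+3\xi)t^4-29t^3+9\xi t^2+(6+3\xi)t+1 .
\]

\begin{theorem}\label{main}
Let $\al,\beta\in\bC^\times$ with $\al^3\neq\beta^3$. Then $T(\al)\cap T(\beta)\subset\bQ(\al^3,\beta^3)$ and
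\[
\#\bigl(T(\al)\cap T(\beta)\bigr)\le 2 .
\]
Equality holds if and only if $\al/\beta$ or $\beta/\al$ is the product of a cube root of unity and a root of
\[
(t^2-2t-2)\,(2t^4-8t^3-2t-1)\,\Phi_\omega(t)\,\Phi_{\omega^2}(t).
\]
This happens for exactly $108$ values of $\al/\beta$.
\end{theorem}

For example, $T(1)\cap T(1+\sqrt3)=\{-1,\frac{5+3\sqrt3}{4}\}$. Here and below, $\bC$ may be replaced by any algebraically closed field of characteristic zero, such as the field $\bC_2$ used in \cite{Mav}.

Theorem \ref{main} leads to a formula for the degree of $\al/\beta$ over $\bQ(\omega)$ in terms of the two torsion points (Proposition \ref{degree}), and so to a finite test for whether the intersection is empty. With it we extend Mavraki's classification from $\bQ$ to its maximal abelian extension $\bQ^{\rm ab}$. Recall that $E_1$ has complex multiplication by $\bZ[\omega]$.

\begin{theorem}\label{abelian}
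Let $\al,\beta\in\bC^\times$ with $\al^3\ne\beta^3$ and $\al/\beta\in\bQ^{\rm ab}$. Then $T(\al)\cap T(\beta)\neq\emptyset$ if and only if $\al/\beta=x(P)/x(Q)$ for two points $P,Q$ lying in the same one of the four sets
\[
E_1[4]\cup E_1[2\sqrt{-3}],\qquad E_1[3\sqrt{-3}],\qquad E_1[5],\qquad E_1[7].
\]
This happens for exactly $264$ values of $\al/\beta$.
\end{theorem}

The same formula gives an asymptotically exact answer to her second question.

\begin{theorem}\label{count}
Let $\mathcal N(d)$ be the number of $\gamma\in\overline{\bQ}^\times$ of degree at most $d$ with $T(\gamma)\cap T(1)\ne\emptyset$. As $d\to\infty$,
\[
\mathcal N(d)\sim\frac{\pi}{4\sqrt3}\prod_{\fp}\left(1+\frac{3\Nm\fp-1}{\Nm\fp\,(\Nm\fp-1)^2}\right)d^3,
\]
where $\fp$ runs over the nonzero prime ideals of $\bZ[\omega]$.
\end{theorem}

We now compare these statements with what general results provide. Each element of $T(\al)\cap T(\beta)$ corresponds to three nonzero torsion $x$-coordinates shared by $E_{\al^3}$ and $E_{\beta^3}$. Finiteness therefore follows from Raynaud's theorem \cite{Ray}. The existence of some bound independent of $\al$ and $\beta$ is a case of a conjecture of Bogomolov, Fu and Tschinkel \cite{BFT}. After the work of DeMarco, Krieger and Ye \cite{DKY} on Legendre curves, that conjecture was proved by Poineau \cite{Poi}, and it also follows from the uniform Manin--Mumford theorem \cite{Kuh}; see \cite{FS}. Explicit bounds under hypotheses on the reduction of the curves are given in \cite{BBH}. These results do not give the optimal constant for our family or the pairs that attain it.

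Our starting point is Mavraki's reduction to the single curve $y^2=x^3+\frac14$, together with her $2$-adic trichotomy. We then find all solutions of $x(P_1)x(P_2)=x(P_3)x(P_4)$ in torsion points of this curve, by letting the Galois group at $2$ act on the equation. The use of Galois conjugates to produce further equations for torsion points goes back to Lang \cite{Lang}. Frobenius modulo $p^2$ was used in this way by Raynaud \cite{Ray}, inertia by Coleman \cite{Col}, and automorphisms that translate by a point of prime order by Boxall \cite{Box}. Ray class fields were applied to common torsion coordinates by Bogomolov and Fu \cite{BF}.

The article is organized as follows. In Section \ref{s2} we list nine multiplicative relations among torsion values and deduce Theorem \ref{main} from the completeness of the list. Completeness is proved in Section \ref{s3}. In Section \ref{s4} we compute degrees and prove Theorems \ref{abelian} and \ref{count}.

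\section{A Weierstrass family: nine relations and a sharp bound}\label{s2}

Let $K=\bQ(\omega)$, $\cO=\bZ[\omega]$ and $\theta=\omega-\omega^2$, so that $\theta^2=-3$. We write $\mu_n$ for the group of $n$-th roots of unity and $\varphi(\fa)=\#(\cO/\fa)^\times$. We work on the curve
\[
E:y^2=x^3+\tfrac14,
\]
on which $\cO$ acts by $\omega(x,y)=(\omega x,y)$. A translation in $y$ gives the model $y^2+y=x^3$, which has good reduction away from $3$. For every nonzero ideal $\fa$ we have $E[\fa]\cong\cO/\fa$. With $Z=(0,\frac12)$, the group $E[\theta]=\{O,\pm Z\}$ consists of the zeros and the pole of $x$. Put
\[
E^\circ=E_{\rm tors}\setminus E[\theta],\qquad h=x^3,\qquad H=h(E^\circ)\subset\overline{\bQ}^\times .
\]
The fibres of $h$ are the $\mu_6$-orbits. Hence we may speak of the order and of the annihilator of an element of $H$, meaning those of a point above it. If $\fa$ divides neither $2$ nor $\theta$, then $H$ has $\varphi(\fa)/6$ elements with annihilator $\fa$.

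The isomorphism $(x,y)\mapsto(u^2x,u^3y)$ from $E$ to $E_{u^6/4}$ shows, as in \cite{Mav}, that $T(\al)=\{\al^3/(4a):a\in H\}$. We call a pair $(a,b)\in H^2$ with $a/b=r$ a \emph{representation} of $r$. Thus
\begin{equation}\label{dictionary}
T(\al)\cap T(\beta)=\left\{\frac{\al^3}{4a}~:~(a,b)\text{ is a representation of }\frac{\al^3}{\beta^3}\right\}.
\end{equation}

We record some consequences of the addition law. We have $x(2P)=g(x(P))$, where
\[
g(t)=\frac{t^4-2t}{4t^3+1}=t\,\psi(t^3),\qquad \psi(t)=\frac{t-2}{4t+1}.
\]
Therefore, for $P\notin E[2]$ and $w=x(2P)$,
\begin{equation}\label{quartic}
\prod_{S\in E[2]}\bigl(t-x(P+S)\bigr)=t^4-4wt^3-2t-w .
\end{equation}
If $S$ has order $2$, then $s=2x(S)$ satisfies $s^3=-2$, and
\begin{equation}\label{mobius}
x(P+S)=M_s(x(P)),\qquad\text{where}\quad M_s(t)=-\frac{t+s}{1+s^2t}.
\end{equation}
Finally, for $P=(x,y)\notin E[\theta]$ we have $x(P\pm Z)=(\frac12\mp y)/x^2$ and
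\begin{equation}\label{three}
h(P+Z)\,h(P-Z)=-\frac1{h(P)},\qquad x(\theta P)=-\frac{x^3+1}{3x^2}.
\end{equation}

The only element of $H$ with annihilator $(2)$ is $-\frac14$, and the only one with annihilator $(2\theta)$ is $2$. Since $4t(t-2)^3+(4t+1)^3=(2t^2+10t-1)^2$, those with annihilator $(4)$ are
\[
a_\pm=\frac{-5\pm3\sqrt3}{2}=\frac{(-1\pm\sqrt3)^3}{4}.
\]

\subsection{The nine relations}

\begin{definition}
A \emph{relation} is an unordered pair of different multisets $\{a,b\}$, $\{c,d\}$ of elements of $H$ with $ab=cd$. The two multisets are its \emph{sides}. They are necessarily disjoint.
\end{definition}

\begin{theorem}\label{nine}
There are exactly nine relations. Their sides are as follows.
\begin{enumerate}
\item[(I)] $\{-\frac14,2\}$ and $\{a_+,a_-\}$ (one relation).
\item[(II)] $\{h(P+Z),h(P-Z)\}$ and $\{2,a_\mp\}$, where $h(P)=a_\pm$ (two relations).
\item[(III)] $\{h(P+Z),h(P-Z)\}$ and $\{a',a''\}$, where $h(P),a',a''$ are the three elements of $H$ with annihilator $2\fp$, for one of the two primes $\fp$ above $7$ (six relations).
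\end{enumerate}
\end{theorem}

We first check that these are nine different relations. Let $\fa$ be $(4)$ or $2\fp$. Every point with annihilator $\theta\fa$ has the form $P\pm Z$, where $P$ has annihilator $\fa$. Since $\varphi(\theta\fa)=2\varphi(\fa)$, the pairs $\{h(P+Z),h(P-Z)\}$ partition the elements of $H$ with annihilator $\theta\fa$. In particular, each such element occurs only once in the list. The products in (I) and (II) agree by \eqref{three}, because $a_+a_-=-\frac12$.

For (III), take $Q\in E[\fp]\setminus\{O\}$ and $q=x(Q)$. As $\mu_6\cong(\cO/\fp)^\times$, we have $g(q)=\xi q$ with $\xi\in\mu_3$, and $\xi\neq1$ because $3Q\ne O$. Hence $q^3=(2+\xi)/(1-4\xi)$, and the two primes $\fp$ correspond to the two values of $\xi$. The elements of $H$ with annihilator $2\fp$ are the $h(Q+S)$ with $S$ of order $2$. Dividing \eqref{quartic} by $t-q$, we see that the $x(Q+S)$ are the roots of
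\[
t^3+(1-4\xi)qt^2+(1-4\xi)q^2t+\xi .
\]
Their cubes are therefore the roots of
\begin{equation}\label{cubic}
C_\xi(t)=t^3-(24+27\xi)t^2+(3-27\xi)t+1 .
\end{equation}
Thus $h(P)a'a''=-1$, and (III) follows from \eqref{three}.

That there are no other relations is proved in Section \ref{s3}. We grant this for now and derive the main theorem.

\subsection{The sharp bound}

\begin{proposition}\label{reps}
Every $r\neq1$ has at most two representations, and exactly $36$ values of $r$ have two. If $(a,b)$ is a representation of $r\ne1$, then $a,b\in\bQ(r)$.
\end{proposition}

\begin{proof}
If $(a,b)$ and $(c,d)$ are different representations of $r\neq1$, then $\{a,d\}$ and $\{b,c\}$ are the sides of a relation. Conversely, if $a$ and $b$ lie on opposite sides of a relation, then its other two entries give a second representation of $a/b$. Each relation in Theorem \ref{nine} has four distinct entries. Moreover, no two numbers lie on opposite sides of more than one relation, since the entries $h(P\pm Z)$ in (II) and (III) occur only once. So there are at most two representations. The $9\cdot8$ ordered pairs taken from opposite sides give $36$ values of $r$.

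An automorphism of $\overline\bQ$ that fixes $r$ permutes its representations and preserves orders. The orders on the two sides are $\{2,6\}$ and $\{4,4\}$ in (I), $\{12,12\}$ and $\{6,4\}$ in (II), and $\{42,42\}$ and $\{14,14\}$ in (III). Hence $a$ and $c$ above have different orders, and each representation is fixed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{dictionary} and Proposition \ref{reps}, it only remains to identify the $36$ values of $r=\al^3/\beta^3$. A relation with sides $\{a,b\}$ and $\{c,d\}$ contributes $(a/c)^{\pm1}$ and $(b/c)^{\pm1}$. We list these up to inversion.

Relation (I) gives $-4a_\pm=(1\mp\sqrt3)^3$, the cubes of the roots of $t^2-2t-2$.

The relations (II) give the numbers $h(R)/2$, where $R$ has annihilator $(4\theta)$. Fix $c$ with $c^3=2$. Up to the action of $\mu_3$, these $R$ are the points with $x(2R)=c$. By \eqref{quartic}, the numbers $x(R)/c$ are the roots of $2t^4-8t^3-2t-1$.

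In (III), the point $\theta P$ has annihilator $2\fp$. It does not lie in $\mu_6P$, since $0<\Nm(\theta-\epsilon)<28=\Nm(2\fp)$ for $\epsilon\in\mu_6$. Hence $h(\theta P)\in\{a',a''\}$. The three relations belonging to $\fp$ therefore give the cubes of the numbers $\gamma=x(\theta R)/x(R)$, where $R$ has annihilator $2\theta\fp$. By \eqref{three},
\[
h(R)=\frac{-1}{3\gamma+1},\qquad h(\theta R)=\frac{-\gamma^3}{3\gamma+1}.
\]
In particular there are six such $\gamma$. The polynomial \eqref{cubic} vanishes at $h(\theta R)$ and not at $h(R)$. With $D_\xi(t)=t^3+9\xi t^2+(3\xi-3)t-1$, expansion gives
\[
(3t+1)^3C_\xi\Bigl(\frac{-1}{3t+1}\Bigr)=27D_\xi(t),\qquad
(3t+1)^3C_\xi\Bigl(\frac{-t^3}{3t+1}\Bigr)=-D_\xi(t)\Phi_\xi(t).
\]
So the six numbers $\gamma$ are the roots of $\Phi_\xi$.
\end{proof}

We also obtain the optimal constant in the Bogomolov--Fu--Tschinkel problem for this family.

\begin{corollary}
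If $\la,\la'\in\bC^\times$ are distinct, then $x((E_\la)_{\rm tors})$ and $x((E_{\la'})_{\rm tors})$ have $2$, $5$ or $8$ points of $\mathbb P^1$ in common. The number $8$ occurs for exactly $36$ values of $\la'/\la$.
\end{corollary}

\begin{proof}
The common points are $0$, $\infty$ and the cube roots of $4\la a$, where $(a,b)$ is a representation of $\la'/\la$.
\end{proof}

\section{A Weierstrass family: no further relations}\label{s3}

In this section we complete the proof of Theorem \ref{nine}. Fix an embedding $\overline\bQ\hookrightarrow\overline{\bQ}_2$, and let $v$ be the valuation with $v(2)=1$. Let $F$ be the maximal unramified extension of $\bQ_2$ and $W$ its valuation ring. Let $\sigma$ be the automorphism of $F$ that lifts $t\mapsto t^4$; it fixes $\omega$.

Every torsion point is uniquely a sum $P=Q+R$, where $Q$ has odd order and $R$ has order $2^n$. We call $Q$ the \emph{odd part} and $n$ the \emph{level} of $P$, or of $h(P)$. The level of a relation is the largest level of its entries. Theorem \ref{nine} follows from the next two propositions.

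\begin{proposition}\label{high}
Every relation of level at least $2$ is of type {\rm(I)} or {\rm(II)}.
\end{proposition}

\begin{proposition}\label{low}
Every relation of level at most $1$ is of type {\rm(III)}.
\end{proposition}

\subsection{The Galois action at $2$}

Let $X$ be the set of $x$-coordinates of the points of odd order in $E^\circ$. It is stable under $g$ and under multiplication by $\mu_3$.

\begin{lemma}\label{frob}
We have $X\subset W^\times$, and distinct elements of $X$ are incongruent modulo $2$. Moreover, $\sigma(q)=g(q)$ for all $q\in X$.
\end{lemma}

\begin{proof}
By good reduction, the points of odd order are defined over $F$, and reduction is injective on them. On the reduced curve, $x$ determines a point up to sign, and its zeros and pole are the reductions of the points of $E[\theta]$. This proves the first sentence. The elements $\sigma(q)$ and $g(q)$ of $X$ are both congruent to $q^4$, so they are equal.
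\end{proof}

The next lemma is a form of Mavraki's trichotomy \cite[Proposition 2.7]{Mav}.

\begin{lemma}\label{val}
Let $P\in E^\circ$ have level $n$ and odd part $Q$. Then $v(h(P))$ equals $-2\cdot4^{1-n}$ if $Q=O$, equals $4^{1-n}$ if $Q=\pm Z$, and equals $0$ otherwise.
\end{lemma}

\begin{proof}
The initial cases are $h(P)=-\frac14$, $h(P)=2$ and Lemma \ref{frob}. If $w=x(2P)$ satisfies $-\frac23\le v(w)\le\frac13$, then the Newton polygon of \eqref{quartic} is a single segment, so $v(x(P))=v(w)/4$. The lemma follows by induction on $n$.
\end{proof}

\begin{lemma}\label{inertia}
For $n\geq1$ and $u\in(\cO/2^n)^\times$, some element of $\Gal(\overline\bQ_2/F)$ acts on $E[2^n]$ as $u$.
\end{lemma}

\begin{proof}
The group $\Gal(F(E[2^n])/F)$ embeds in $(\cO/2^n)^\times$, which has order $3\cdot4^{n-1}$. On the model $y^2+y=x^3$, a point of order $2^n$ has $v(x/y)=-v(x)/2=1/(3\cdot4^{n-1})$ by Lemma \ref{val}. So the degree of the extension is at least $3\cdot4^{n-1}$.
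\end{proof}

We also need two algebraic identities.

\begin{lemma}\label{two}
Let $h_1,\dots,h_4\ne-\frac14$ satisfy $h_1h_2=h_3h_4$ and $\psi(h_1)\psi(h_2)=\psi(h_3)\psi(h_4)$. Then $\{h_1,h_2\}=\{h_3,h_4\}$ or $h_1h_2=-\frac12$.
\end{lemma}

\begin{proof}
With $p=h_1h_2$ and $t=h_1+h_2$ we have $\psi(h_1)\psi(h_2)=(p+4-2t)/(16p+1+4t)$. As a fractional linear function of $t$, this has determinant $-18(2p+1)$.
\end{proof}

\begin{lemma}\label{expand}
Suppose that $M_s(z_1)M_s(z_2)=c\,M_s(z)$ for all three roots $s$ of $s^3=-2$, all terms being finite. Put $\Sigma=z_1+z_2$ and $\Pi=z_1z_2$. Then
\begin{align}
\Pi-2\Sigma z+c(z-2\Sigma)&=0,\label{e0}\\
\Sigma-2z+c(1-2\Pi z)&=0,\label{e1}\\
1+\Pi z+c(\Sigma z-2\Pi)&=0.\label{e2}
\end{align}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{MM}
M_s(z_1)M_s(z_2)=\frac{\Pi+\Sigma s+s^2}{1-2\Pi s+\Sigma s^2}.
\end{equation}
Clear denominators in the hypothesis and reduce by $s^3=-2$. The result is a polynomial in $s$ of degree at most $2$ with three roots. Its coefficients are the three expressions above.
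\end{proof}

We now fix notation for both proofs. Consider a relation $h_1h_2=h_3h_4$ of level $n$. Write $h_i=h(P_i)$, $x_i=x(P_i)$ and $P_i=Q_i+R_i$, where $Q_i$ is the odd part. Then
\begin{equation}\label{rel}
x_1x_2=\zeta x_3x_4\qquad\text{for some }\zeta\in\mu_3 .
\end{equation}
Suppose that $n\ge1$. Call $i$ a \emph{top index} if $P_i$ has level $n$, and let $k$ be the number of top indices. Fix a point $S_0$ of order $2$, the same for all relations. After multiplying the $P_i$ by powers of $\omega$, we may assume that $2^{n-1}R_i=S_0$ for every top index, and that $\zeta=1$ if $k<4$. If $k=3$, we number the points so that $4$ is not a top index.

\subsection{Relations of level at least two}

\begin{proof}[Proof of Proposition \ref{high}]
Apply Lemma \ref{inertia} with $u=1+2^{n-1}\epsilon$, where $\epsilon\in\mu_3$. The resulting automorphism fixes the points of level less than $n$, and adds $\epsilon S_0$ to $P_i$ for every top index $i$. Hence, for each $S\in E[2]$, equation \eqref{rel} remains true when $S$ is added to all the points of level $n$.

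By Lemma \ref{val}, an element of $H$ of level at least $2$ has valuation in $[-\frac12,\frac14]$, and only $a_\pm$ have valuation $-\frac12$. As $a_\pm^2\neq-\frac12$, it follows that
\begin{equation}\label{half}
\text{if $a,b\in H$ have level at least $2$ and $ab=-\tfrac12$, then }\{a,b\}=\{a_+,a_-\}.
\end{equation}

\emph{The case $k=1$.} For the top index $i$, the four numbers $x(P_i+S)$ are equal. This is impossible, as $x$ has degree $2$.

\emph{The case $k=2$.} By \eqref{quartic}, the elementary symmetric functions of the four numbers $x(P+S)$ are $4w,0,2,-w$, and $w\neq0$ if $P$ has level at least $2$. Suppose first that the top indices are on opposite sides, say $1$ and $3$. Then $x(P_1+S)=c\,x(P_3+S)$ with $c$ independent of $S$. The third symmetric function gives $2=2c^3$, so $h_1=h_3$, which is excluded.

So we may take the top indices to be $1$ and $2$. Then $x(P_1+S)=c/x(P_2+S)$ with $c$ independent of $S$, and the third symmetric function gives $2=c^3\cdot4w/(-w)$, where $w=x(2P_2)$. Hence $h_1h_2=c^3=-\frac12$, and $\{h_1,h_2\}=\{a_+,a_-\}$ by \eqref{half}. Thus $n=2$. The valuations of $h_3$ and $h_4$ then lie in $\{-2,0,1\}$ and have sum $-1$. So $\{h_3,h_4\}=\{-\frac14,2\}$, and the relation is (I).

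\emph{The case $k=3$.} Lemma \ref{expand} applies with $(z_1,z_2,z,c)=(x_1,x_2,x_3,x_4)$, and in addition $\Pi=cz$. Put $\tau=z/c$. Equation \eqref{e0} becomes $\Sigma(1+\tau)=c\tau$, so $\tau\neq-1$. Equations \eqref{e1} and \eqref{e2} then become
\begin{equation}\label{tau}
2\tau^2(1+\tau)c^3=1-2\tau^2,\qquad \tau(2-\tau^2)c^3=1+\tau .
\end{equation}
Eliminating $c^3$, we find
\[
0=(1-2\tau^2)(2-\tau^2)-2\tau(1+\tau)^2=(\tau^2-2\tau-2)(2\tau^2+2\tau-1).
\]
If the first factor vanishes, then \eqref{tau} gives $h_4=c^3=-\frac14$. This is impossible, as it implies $v(h_3h_4)\le\frac14-2<-1\le v(h_1h_2)$. If the second factor vanishes, then $c^3=2$. Now $h_3=c^3\tau^3$, $h_1h_2=c^6\tau^3$ and $h_1+h_2=\Sigma^3-3\Sigma\Pi$ are all determined by $\tau$. So at most two relations have $n\ge2$ and $k=3$. The two relations (II) are of this kind, and hence there are no others.

\emph{The case $k=4$.} Multiplying the four translates of \eqref{rel} and using \eqref{quartic}, we get $g(x_1)g(x_2)=\zeta g(x_3)g(x_4)$. Hence $\psi(h_1)\psi(h_2)=\psi(h_3)\psi(h_4)$. By Lemma \ref{two} and \eqref{half}, the two sides of the relation coincide, a contradiction.
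\end{proof}

\subsection{Relations of level at most one}

\begin{proof}[Proof of Proposition \ref{low}]
The elements of $H$ of level at most $1$ are $2$-adic units, apart from $-\frac14$ and $2$. The six sums of two elements of $\{-2,0,1\}$ are distinct. So a nonunit on one side of the relation would also occur on the other. Hence all the $h_i$ are units, and $q_i=x(Q_i)\in X$ by Lemma \ref{val}.

If $n=0$, we apply $\sigma$ to \eqref{rel}. Lemma \ref{frob} gives $\psi(h_1)\psi(h_2)=\psi(h_3)\psi(h_4)$, which contradicts Lemma \ref{two} because $h_1h_2$ is a unit.

So $n=1$. We have $x_i=M_s(q_i)$ for the top indices, where $s=2x(S_0)$, and $x_i=q_i$ for the others. Since $s^3+2$ is irreducible over $F$, equation \eqref{rel} remains true when $s$ is replaced by either of the other roots. By \eqref{quartic}, \eqref{mobius} and Lemma \ref{frob},
\begin{equation}\label{norm}
\prod_{s^3=-2}M_s(q)=-\frac{\sigma(q)}{q}\qquad(q\in X).
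\end{equation}
Congruences in $W$ are taken modulo $2$ unless another modulus is shown.

\emph{The case $k\le2$.} In the ring $W[s]/(s^2)=\overline\bF_2[s]/(s^2)$, the image of $M_s(q)$ is $q(1+s/q)$. In particular $M_s(q)\notin F$, and \eqref{rel} shows that the sum of $1/q_i$ over the top indices is congruent to $0$. Hence $k=2$, and by Lemma \ref{frob} the two top indices have the same $q_i$, and so the same $x_i$. They must then lie on the same side, so $x_i^2\in F$. As $[F(s):F]=3$, this gives $x_i\in F$, a contradiction.

\emph{The case $k=3$.} Lemma \ref{expand} applies with $(z_1,z_2,z,c)=(q_1,q_2,q_3,q_4)$. With $\tau=z/c$, its three equations reduce to
\[
\Pi\equiv cz,\qquad \Sigma\equiv c,\qquad c^{-3}\equiv\tau^2+\tau .
\]
Put $\rho=\Pi/(cz)$. We compute $\sigma(\rho)/\rho$ modulo $4$ in two ways. By \eqref{e0} we have $\rho=-1+2\delta$, where $\delta=\Sigma(z+c)/(cz)\equiv1+\tau^{-1}$. Hence
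\[
\frac{\sigma(\rho)}{\rho}\equiv1+2(\tau^{-4}+\tau^{-1})\pmod 4 .
\]
On the other hand, the product of the three conjugates of \eqref{rel} is $\sigma(\Pi)/\Pi=-c^3\sigma(z)/z$, by \eqref{norm}. Hence
\[
\frac{\sigma(\rho)}{\rho}=-\frac{c^3}{\psi(c^3)}\equiv1+2(1+c^{-3})\pmod4 .
\]
It follows that $\tau^{-4}+\tau^{-1}\equiv1+\tau+\tau^2$, which rearranges to $(\tau^2+\tau)^3\equiv1$. Thus $c^3\equiv\xi$ for some $\xi\in\mu_3$. Then $g(c)\equiv\xi c$, so $g(c)=\xi c$ by Lemma \ref{frob}. Therefore
\[
h_4=c^3=\frac{2+\xi}{1-4\xi}.
\]

If $\xi\neq1$, this number has norm $\frac17$. But $h_1,h_2,h_3$ are units at every prime above $7$, since a point of even order reduces there to a point of even order, which is not a zero or pole of $x$. This contradicts $h_1h_2=h_3h_4$.

If $\xi=1$, then $c^3=-1$ and $\tau^2+\tau\equiv1$. So $z\equiv\omega^{\pm1}c$, and Lemma \ref{frob} gives $\tau=\omega^{\pm1}$. Equations \eqref{e0} and \eqref{e1} are linear in $\Sigma$ and $\Pi$, and their only solution is now $\Sigma=c$, $\Pi=(2+\tau)c^2$. The left side of \eqref{e2} then equals $5-\tau-\tau^2=6$, a contradiction.

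\emph{The case $k=4$.} Put $\Sigma=q_1+q_2$, $\Pi=q_1q_2$, $\Sigma'=q_3+q_4$ and $\Pi'=q_3q_4$. We substitute \eqref{MM} in \eqref{rel}, clear denominators and compare the coefficients of $1,s,s^2$:
\begin{align}
\Pi+4\Pi'-2\Sigma\Sigma'&=\zeta(\Pi'+4\Pi-2\Sigma\Sigma'),\label{f0}\\
\Sigma-2\Sigma'-2\Pi\Pi'&=\zeta(\Sigma'-2\Sigma-2\Pi\Pi'),\label{f1}\\
1+\Pi\Sigma'-2\Sigma\Pi'&=\zeta(1+\Sigma\Pi'-2\Pi\Sigma').\label{f2}
\end{align}
The first two equations give $\Pi\equiv\zeta\Pi'$ and $\Sigma\equiv\zeta\Sigma'$. If $\zeta=1$, then $\{q_1,q_2\}=\{q_3,q_4\}$ by Lemma \ref{frob}, which is excluded. After interchanging the sides if necessary, we may assume that $\zeta=\omega$. Then \eqref{f2} gives $\Pi\Sigma'\equiv1$, so that
\begin{equation}\label{residues}
\Sigma\equiv\omega\Pi^{-1},\qquad \Sigma'\equiv\Pi^{-1},\qquad \Pi'\equiv\omega^2\Pi .
\end{equation}
By Lemma \ref{frob}, the residue of $\Pi$ therefore determines $\{q_1,q_2\}$ and $\{q_3,q_4\}$, and hence the relation. We will show that this residue is a primitive ninth root of unity. There are then at most six relations with $n=1$ and $k=4$, and these must be the six relations (III).

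Put $\rho=\Pi/(\omega\Pi')$. By \eqref{f0} and \eqref{residues}, we have $\rho=1+2\delta$ with
\[
\delta\equiv(1-\omega)\Sigma\Sigma'/\Pi\equiv\Pi^{-3}.
\]
The product of the three conjugates of \eqref{rel} gives $\sigma(\rho)=\rho$, by \eqref{norm}. Hence $\delta^4\equiv\delta$, that is, $\Pi^9\equiv1$.

It remains to exclude $\Pi^3\equiv1$. In that case $\Sigma,\Pi,\Sigma',\Pi'$ all reduce into $\bF_4^\times$. So $q_1\not\equiv q_2$, and $\sigma$ permutes $q_1$ and $q_2$. It cannot fix them: the sum and the product of two distinct elements of $\bF_4^\times$ are inverse to each other, whereas $\Sigma\Pi\equiv\omega$. Hence $g(q_1)=q_2$ and $g(q_2)=q_1$, that is,
\[
q_1^4-2q_1=q_2(4q_1^3+1),\qquad q_2^4-2q_2=q_1(4q_2^3+1).
\]
Dividing the difference of these equations by $q_1-q_2$, and their product by $q_1q_2$, we obtain
\[
\Sigma^3-6\Sigma\Pi=1,\qquad 5\Pi^3+2\Sigma^3-6\Sigma\Pi=1 .
\]
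Thus $(\Sigma/\Pi)^3=-5$. Since $\Sigma'\Pi'\equiv\omega^2$, the same argument gives $(\Sigma'/\Pi')^3=-5$. These two cube roots of $-5$ are congruent, so they are equal; call their common value $\nu$. Dividing by $1-\omega$, we can now rewrite \eqref{f2} and \eqref{f1} as
\[
\nu\Pi\Pi'=1,\qquad \omega\Sigma+\omega^2\Sigma'=2\Pi\Pi'.
\]
So $\omega\nu\Sigma$ and $\omega^2\nu\Sigma'$ have sum $2$ and product $\nu^4\Pi\Pi'=-5$. Hence $(\omega\nu\Sigma-1)^2=6$. This is impossible in the unramified field $F$, because $v(6)=1$.
\end{proof}

This completes the proof of Theorem \ref{nine}, and so of Theorem \ref{main}.

\section{A Weierstrass family: degrees and impossible intersections}\label{s4}

By \eqref{dictionary}, the set $T(\al)\cap T(\beta)$ is nonempty exactly when $\gamma=\al/\beta$ has the form $x(P)/x(Q)$ with $P,Q\in E^\circ$. For a pair of torsion points $(P,Q)$, we write $\fa$ and $\fb$ for their annihilators and put $\fm=\fa\cap\fb$.

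The group $G_K=\Gal(\overline\bQ/K)$ acts on $E_{\rm tors}$ through a character $\chi:G_K\to\widehat\cO^\times$. By the theory of complex multiplication \cite[Theorem II.5.6]{Sil}, the finite values of $h$ on $E[\fm]$ generate the ray class field of $K$ modulo $\fm$. Its degree over $K$ is the index of the image of $\mu_6$ in $(\cO/\fm)^\times$. As this holds for every $\fm$, we get
\begin{equation}\label{cm}
\mu_6\cdot\chi(G_K)=\widehat\cO^\times .
\end{equation}

\begin{proposition}\label{degree}
Let $P,Q\in E^\circ$ and $\gamma=x(P)/x(Q)$, and suppose that $\gamma^3\neq1$. Then
\[
[K(\gamma):K]=\begin{cases}\varphi(\fm)/12&\text{if $2\in\fa+\fb$ and neither $P$ nor $Q$ has order $2$,}\\
\varphi(\fm)/6&\text{otherwise.}\end{cases}
\]
If $\fm\neq\overline\fm$, then $K\subset\bQ(\gamma)$.
\end{proposition}

\begin{proof}
By \eqref{cm}, the conjugates of $\gamma$ over $K$ are the numbers $x(uP)/x(uQ)$ with $u\in(\cO/\fm)^\times$. If such a number equals $\gamma$, then $h(uP)=h(P)$ by Proposition \ref{reps}. So $uP=\epsilon P$ for some $\epsilon\in\mu_6$, and then $uQ=\pm\epsilon Q$. The stabilizer of $\gamma$ is therefore generated by $\mu_6$ and, if it exists, the class $u_0$ with $u_0\equiv1\pmod\fa$ and $u_0\equiv-1\pmod\fb$. The group $\mu_6$ injects into $(\cO/\fm)^\times$, because $\gamma^3\ne1$ excludes $\fm=(2)$. The class $u_0$ exists exactly when $2\in\fa+\fb$. Since $\fa,\fb\nmid\theta$, it lies in $\mu_6$ exactly when $\fa$ or $\fb$ is $(2)$. This proves the formula.

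If $K\not\subset\bQ(\gamma)$, some automorphism of $\overline\bQ$ fixes $\gamma$ and is nontrivial on $K$. It conjugates annihilators, and it fixes $h(P)$ and $h(Q)$ by Proposition \ref{reps}. Hence $\fm=\overline\fm$.
\end{proof}

\begin{remark}
For $\gamma$ of degree $d$ with $\gamma^3\neq1$, the set $T(\gamma)\cap T(1)$ can thus be found by examining the finitely many pairs $(P,Q)$ with $\varphi(\fm)\le12d$.
\end{remark}

\subsection{Abelian ratios}

\begin{proof}[Proof of Theorem \ref{abelian}]
Ratios of $x$-coordinates are the same on $E_1$ and on $E$. Put
\[
\Gamma_2=E[4]\cup E[2\theta],\qquad\Gamma_3=E[3\theta],\qquad\Gamma_5=E[5],\qquad\Gamma_7=E[7].
\]
Let $U=\prod_pU_p$ be the group of elements of norm $1$ in $\widehat\cO^\times$, the product being over the rational primes. By the Weil pairing, the norm of $\chi$ is the cyclotomic character. So by \eqref{cm}, the number $\gamma=x(P)/x(Q)$ lies in $\bQ^{\rm ab}$ if and only if $x(uP)/x(uQ)=\gamma$ for all $u\in U$.

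The order of the image of $U$ in $(\cO/\fa)^\times$ is a product of local factors. If $p\ne3$ and $p^k$ exactly divides the order of $P$, with $k\geq1$, the factor at $p$ is $(p-1)p^{k-1}$ for split $p$ and $(p+1)p^{k-1}$ for inert $p$. If $\theta^k$ exactly divides $\fa$, the factor at $3$ is $2,6,6$ for $k=1,2,3$, and exceeds $6$ for $k\ge4$. Indeed, $U_3$ contains $\mu_6\cong(\cO/3)^\times$. The group $(\cO/3\theta)^\times$ has order $18$, and the norm maps it onto a subgroup of order $3$ of $(\bZ/9)^\times$. Lastly, $(1+3\theta)/(1-3\theta)\in U_3$ is congruent to $1$ modulo $3$ but not modulo $9$.

Suppose that $\gamma\in\bQ^{\rm ab}$ and $\gamma^3\neq1$. By Proposition \ref{reps}, we have $uP\in\mu_6P$ for all $u\in U$. So the image of $U$ modulo $\fa$ has order at most $6$. The list of local factors shows that $P\in\Gamma_p$ for some $p\in\{2,3,5,7\}$. Likewise $Q\in\Gamma_{p'}$. If $p\ne p'$, let $u\in U$ be $\omega$ at $p$ and $1$ elsewhere. Since $\omega Z=Z$, we have $uP=\omega P$ and $uQ=Q$. Then $u$ multiplies $\gamma$ by $\omega$, a contradiction. Hence $p=p'$.

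Conversely, the image of $U$ modulo $3\theta$, $5$ or $7$ is $\mu_6$, so the ratios from $\Gamma_3$, $\Gamma_5$ and $\Gamma_7$ lie in $\bQ^{\rm ab}$. So do those from $\Gamma_2$, which up to $\mu_3$ are the ratios of the numbers $-1$, $2$, $-1\pm\sqrt3$.

The four sets give $4,4,4,8$ elements of $H$, and so $12+12+12+56=92$ ordered pairs of distinct elements. The only relation among these elements is (I), which identifies eight of the pairs two by two. There remain $88$ values of $\gamma^3$, and so $264$ values of $\gamma$.
\end{proof}

The following special case already contains \cite[Theorem 1.1]{Mav}.

\begin{corollary}
Suppose that $[\bQ(\al/\beta):\bQ]\le2$ and $\al^3\neq\beta^3$. Then $T(\al)\cap T(\beta)$ has two elements if $\al/\beta\in\{1\pm\sqrt3,\ \frac{-1\pm\sqrt3}2\}$. It has one element if $\al/\beta=-2\pm\sqrt3$ or $\al^3/\beta^3\in\{-8,-\frac18\}$, and it is empty in all other cases. Moreover, $T(\al)\cap T(-2\al)=\{-\al^3\}$.
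\end{corollary}

\begin{proof}
A ratio from $\Gamma_3$, $\Gamma_5$ or $\Gamma_7$ has $\fm=(3\theta)$, $(5)$ or $(7)$, and so has degree at least $3$ over $K$ by Proposition \ref{degree}. Up to $\mu_3$, the ratios from $\Gamma_2$ are $-2$, $-\frac12$, $1\pm\sqrt3$, $\frac{-1\pm\sqrt3}2$ and $-2\pm\sqrt3$. The last six have degree $4$ after multiplication by $\omega^{\pm1}$. The cardinalities follow from Theorem \ref{nine}. The last assertion comes from the representation $(-\frac14,2)$ of $-\frac18$.
\end{proof}

\subsection{Ratios of bounded degree}

\begin{proof}[Proof of Theorem \ref{count}]
Call a pair of torsion points $(P,Q)$ \emph{generic} if
\[
P,Q\in E^\circ,\qquad Q\notin\mu_6P,\qquad 2\notin\fa+\fb,\qquad \fm\ne\overline\fm .
\]
We first bound the number of other pairs with $\Nm\fm\le Y$. For each $\fm$, there are $O(\Nm\fm)$ pairs that fail one of the first two conditions, and so $O(Y^2)$ in all. If $2\in\fa+\fb$, then $\Nm\fa\,\Nm\fb\le4Y$, which allows $O(Y^2\log Y)$ pairs. There are $O(Y^{1/2})$ ideals with $\fm=\overline\fm$, and they give $O(Y^{5/2})$ pairs.

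By Proposition \ref{degree}, every ratio of degree at most $d$ outside $\mu_3$ has $\varphi(\fm)\le12d$. This implies $\Nm\fm\ll_\varepsilon d^{1+\varepsilon}$, so there are only $o(d^3)$ non-generic pairs in this range. For a generic pair, $\gamma=x(P)/x(Q)$ has degree $\varphi(\fm)/3$ over $\bQ$. Unless $\gamma$ is one of the $108$ numbers in Theorem \ref{main}, it arises from exactly the twelve pairs $(\epsilon P,\pm\epsilon Q)$ with $\epsilon\in\mu_6$. The total number of pairs with a given $\fm$ is $J(\fm)=(\Nm\fm)^2\prod_{\fp\mid\fm}(1-(\Nm\fp)^{-2})$. Therefore
\begin{equation}\label{Nd}
\mathcal N(d)=\frac1{12}\sum_{\varphi(\fm)\le3d}J(\fm)+o(d^3).
\end{equation}

Write $q=\Nm\fp$. For $k\geq 1$ we have $J(\fp^k)/\varphi(\fp^k)^2=(q+1)/(q-1)$. So for $\operatorname{Re}s>1$,
\[
\sum_{\fm}\frac{J(\fm)}{\varphi(\fm)^2}\,\varphi(\fm)^{-s}=\zeta_K(s)\prod_\fp\left(1-q^{-s}+\frac{q+1}{q-1}(q-1)^{-s}\right).
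\]
Each factor of the product is $1+O(q^{-1-\operatorname{Re}s})$, locally uniformly in $s$. Hence the product is holomorphic for $\operatorname{Re}s>0$. The only singularity of the right side in this half-plane is a simple pole at $s=1$, with residue
\[
A=\frac{\pi}{3\sqrt3}\prod_\fp\left(1+\frac{3q-1}{q(q-1)^2}\right).
\]
The left side is an ordinary Dirichlet series with nonnegative coefficients. The Wiener--Ikehara theorem therefore gives $\sum_{\varphi(\fm)\le Y}J(\fm)/\varphi(\fm)^2\sim AY$. By partial summation, $\sum_{\varphi(\fm)\le Y}J(\fm)\sim AY^3/3$. With \eqref{Nd}, this yields $\mathcal N(d)\sim\frac34Ad^3$, as required.
\end{proof}

\end{document}
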